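\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rel}{\ \mathrm{rel}\ }

\title[Symmetry groups of spatial graphs and handlebody-knots]
{A short proof of finite presentability for symmetry groups of spatial graphs and handlebody-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koda proved that the mapping class group of the pair formed by the 3-sphere and a spatial graph, or a reducible handlebody-knot of genus two, is finitely presented. We give a shorter proof. For graphs, we work with a class of groups that contains the simplex stabilizers arising in the induction, so that only one disk ever has to be cut or counted. For handlebody-knots, the same cutting lemma takes the place of the primitive disk complex and Bass--Serre theory.
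\end{abstract}

\maketitle

\begin{small}
\textbf{Mathematics Subject Classification}: 57M15; 20F05, 57K10.

\textbf{Keywords}: spatial graph, handlebody-knot, symmetry group, finite presentation.
\end{small}

\section*{Introduction}

A knot can be viewed as an embedded circle or as an embedded solid torus, and the two views generalize differently. A {\it spatial graph} is a finite graph embedded in $S^3$; as in \cite{Kod15}, graphs are connected and have no vertex of valency one. A {\it handlebody-knot} is a handlebody embedded in $S^3$. It is {\it reducible} if some 2-sphere meets it in exactly one essential disk. If $N$ is either kind of object, its {\it symmetry group} $\MCG(S^3,N)$ consists of the isotopy classes of automorphisms of the pair $(S^3,N)$.

For knots, this group is finitely presented by the work of McCullough \cite{McC91} on Haken manifolds. For the unknotted handlebody of genus two, generators were found by Goeritz \cite{Goe33} and Scharlemann \cite{Sch04}, and finite presentations by Akbas \cite{Akb08} and Cho \cite{Cho08}. Koda \cite{Kod15} established finite presentability for all spatial graphs and all reducible handlebody-knots of genus two. Later work has mostly concerned the cases in which the group is finite; see Cho--Koda \cite{CK13}, Funayoshi--Koda \cite{FK20} and Koda--Ozawa--Wang \cite{KOW25}.

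\vspace{1em}

The purpose of this paper is to simplify the proofs of Koda's two finite presentation theorems.

For graphs we keep the framework that Koda adapted from McCullough: an induction on the genus, with Brown's criterion applied to a complex of disks. Some such complex seems hard to avoid, since a planar bouquet of circles already gives a spherical version of the Hilden group, presented by Tawn \cite{Taw08} and Brendle--Hatcher \cite{BH13}. What we change is the statement proved by induction. We consider the group $G(M,m)$ of a handlebody-knot exterior $M$ with an arbitrary system $m$ of meridians. A simplex $\sigma$ of the complex is then just a set of additional meridians, and its stabilizer is, up to finite index, the group $G(M,m\cup\sigma)$ of the same class. Thus one lemma about cutting along a single disk handles all stabilizers, and one lemma about orbits of single curves handles all orbits of simplices. The boundary patterns with dots and spots, the pairs of type I spheres, and the separate arguments for tori and for edge stabilizers in \cite{Kod15} are not needed.

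For handlebody-knots the route is different from that of \cite{Kod15}. There the harder case is treated by proving that a complex of primitive disks is a tree and computing the resulting amalgam, and the other case uses the Gordon--Luecke theorem. We show instead that in both cases the symmetry group preserves a multicurve, and then apply the results already obtained for graphs. As in \cite{Kod15}, the unknotted handlebody is left to Akbas and Cho.

\vspace{1em}

Section~\ref{sec:prelim} defines $G(M,m)$ and states the results that we quote. Section~\ref{sec:graphs} proves the theorem on spatial graphs, Theorem~\ref{thm:graph}. Section~\ref{sec:hk} deduces the theorem on handlebody-knots, Theorem~\ref{thm:hk}.

\begin{notation}
Everything is piecewise linear. Spaces of automorphisms and of embeddings are taken in the usual simplicial sense, so restriction maps are fibrations. We write $N(X)$ for a regular neighborhood of $X$, and $E(X)$ for the exterior of $X$ in $S^3$. A subscript $+$ means orientation-preserving.
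\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Finitely presented groups}

Finite presentability passes to and from subgroups of finite index. It is also preserved by extensions, and by quotients by finitely generated normal subgroups. We use these facts without comment.

\begin{theorem}[Brown \cite{Bro84}]\label{thm:brown}
Let a group act on a simply connected simplicial complex with finitely many orbits of simplices of dimension at most two. If the vertex stabilizers are finitely presented and the edge stabilizers are finitely generated, then the group is finitely presented.
\end{theorem}

\subsection{Three-manifolds with curves on the boundary}

Let $M$ be a compact, orientable, irreducible 3-manifold whose boundary is connected and of positive genus, for instance the exterior of a handlebody-knot of positive genus. A {\it curve} is an essential simple closed curve on $\partial M$. A {\it multicurve} is a finite union of disjoint curves, which may be parallel.

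For a multicurve $m$, consider the orientation-preserving automorphisms of $M$ that map each component of $m$ to itself, preserving its orientation. We denote by $G(M,m)$ the group of their isotopy classes, with isotopies taken through such maps. If the maps and isotopies are also required to fix a subset $R$ pointwise, we write $G(M,m\rel R)$. Note that these maps preserve every component of $\partial M\setminus m$.

The following fact is standard. It comes from isotopy extension and the simple connectivity of each component of the space of multicurves in a surface other than the closed torus (see \cite{Gra73} and \cite[Section 3.6]{FM12}).

\begin{lemma}\label{lem:stab}
Let $m\subset m'$ be multicurves, where $m\neq\emptyset$ if $\partial M$ is a torus. Then $G(M,m')\to G(M,m)$ is injective, and its image consists of the elements that fix the isotopy class of each oriented component of $m'$. In particular, adding parallel copies of components of $m$ does not change $G(M,m)$.
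\end{lemma}

We quote two theorems on 3-manifolds.

\begin{theorem}[Laudenbach \cite{Lau74}; see {\cite[Lemma 1.3]{HM97}}]\label{thm:laud}
Let $D$ be an essential disk in $M$. Suppose that an isotopy starts at the identity, ends at a map preserving $D$, and preserves $\partial D$ at all times. Then it can be deformed, relative to its ends and to $\partial M$, to an isotopy that preserves $D$ at all times.
\end{theorem}

\begin{theorem}[McCullough {\cite[Theorem 4.3.1]{McC91}}; see also {\cite[Section 7]{HoM99}}]\label{thm:mcc}
Let $J$ be a non-empty multicurve, each component of which lies between two different components of $\partial M\setminus J$. Suppose that whenever the boundary of a properly embedded disk $D$ meets $J$ transversely in at most three points, $\partial D$ bounds a disk in $\partial M$ whose intersection with $J$ is the cone on $\partial D\cap J$. Then $G(M,J)$ is finitely presented.
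\end{theorem}

In the language of Johannson \cite{Joh79}, the hypothesis says that $J$ cuts $\partial M$ into a complete and useful boundary pattern. McCullough's theorem concerns the mapping class group of this pattern, in which $G(M,J)$ has finite index. We use it only in the following form. The device of taking four parallel copies comes from \cite{Kod15}.

\begin{corollary}\label{cor:base}
Let $m$ be a non-empty multicurve. If no curve disjoint from $m$ bounds a disk in $M$, then $G(M,m)$ is finitely presented.
\end{corollary}

\begin{proof}
Form $J$ by adding three parallel copies of each component of $m$, so that $G(M,J)=G(M,m)$. The graph dual to $J$ in $\partial M$ has no cycle of length less than four. Hence, if $\partial D$ meets $J$ at most three times, it either misses $J$ or crosses one component twice. That component has an annulus of $\partial M\setminus J$ on one side, so $\partial D$ can be isotoped off $J$. By hypothesis, $\partial D$ therefore bounds a disk in $\partial M$. This disk contains no component of $J$, so it meets $J$ in the empty set or in one arc. Theorem~\ref{thm:mcc} applies.
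\end{proof}

\section{Symmetry groups of spatial graphs}\label{sec:graphs}

\subsection{Cutting along a disk}

Our main tool is a form of the Birman exact sequence \cite{Bir74}.

\begin{lemma}\label{lem:cut}
Suppose that a component $c$ of $m$ bounds a disk $D$ in $M$. Let $M_i$ be the one or two components of $M$ cut along $D$. Suppose that each $\partial M_i$ is connected and meets $m\setminus c$ in a non-empty multicurve $m_i$. If each $G(M_i,m_i)$ is finitely presented, then so is $G(M,m)$.
\end{lemma}

\begin{proof}
We fix the two copies of $D$ one after the other. Let $S\subset\partial M_i$ be one of them, and let $R\subset\partial M_i$ be empty or the other copy. Let $F$ be the component of $\partial M_i\setminus(m_i\cup R)$ containing $S$, and let $\mathcal{E}$ be the space of orientation-preserving embeddings of $S$ in $F$. Since $F$ is a non-compact orientable surface, $\mathcal{E}\simeq F\times S^1$. Restricting automorphisms to $S$ gives the exact sequence
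\[
\pi_1(\mathcal{E})\longrightarrow G(M_i,m_i\rel R\cup S)\longrightarrow G(M_i,m_i\rel R)\longrightarrow 1 .
\]
The kernel of the first map consists of the loops traced by loops of automorphisms $f_s$. Such a loop commutes with any loop $e_t$ in $\mathcal{E}$, as the torus $(s,t)\mapsto f_s\circ e_t$ shows. So the kernel lies in the center of $\pi_1(F)\times\Z$, and is finitely generated. Thus the middle group is finitely presented if the right-hand one is. Two applications show that
\[
G(M,m\rel D)=\prod_i G(M_i,m_i\rel\text{the copies of $D$ in $M_i$})
\]
is finitely presented.

Since $M$ is irreducible, any two disks bounded by $c$ are isotopic relative to $c$. Since $\Aut_+(D)$ is connected, it follows that $G(M,m\rel D)\to G(M,m)$ is onto. By Theorem~\ref{thm:laud}, an element of its kernel is isotopic to the identity through maps preserving $D$. The kernel is therefore a quotient of $\pi_1(\Aut_+(D))\cong\Z$, and the lemma follows.
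\end{proof}

\subsection{Reducing curves}\label{subsec:reducing}

Let $V$ be a handlebody-knot of genus $g\geqslant1$, and put $M=E(V)$. A {\it meridian system} is a multicurve $m$ bounding disjoint disks that cut $V$ into balls. A curve is {\it reducing} for $m$ if it bounds a disk in $M$, and is either disjoint from $m$ or a component of $m$.

Let $c$ be reducing, and let $D\subset M$ be a disk that it bounds. As $c$ lies on one of the balls, it also bounds a disk $D'\subset V$. The sphere $D\cup D'$ splits $S^3$ into balls $B_1$ and $B_2$. Put
\[
V_i=V\cap B_i,\qquad M_i=M\cap B_i,
\]
and let $m_i$ consist of the components of $m$ in $B_i$ that are not isotopic to $c$. Because $c$ is essential, both handlebodies $V_i$ have positive genus, hence genus less than $g$; in particular $g\geqslant2$. Moreover, $m_i$ is a meridian system of $V_i$. The exterior $E(V_i)$ is $M_i$ with the ball $B_{3-i}$ attached along $D$, so
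\begin{equation}\label{eq:split}
(M_i,m_i)\cong(E(V_i),m_i).
\end{equation}

The idea that an orbit is determined by a partition is taken from \cite{Kod15}, where it is applied to pairs of spheres. We need it only for one curve.

\begin{lemma}\label{lem:orbits}
The isotopy classes of reducing curves for a meridian system $m$ form finitely many $G(M,m)$-orbits.
\end{lemma}

\begin{proof}
We may ignore the finitely many classes of components of $m$. Thicken the disks bounded by $m$ to 1-handles of $V$, and call the remaining balls 0-handles. A reducing curve $c$ may be placed on a 0-handle $Q$, and it splits $m$ as $m_1\sqcup m_2$. There are finitely many possible triples $(Q,m_1,m_2)$. We show that the triple determines the orbit.

Let $U_i$ be the union of the 1-handles belonging to $m_i$ and the 0-handles that they meet, and let $F_i$ be the connected surface $\partial Q\cap\partial U_i$. Both depend only on the triple. We have $U_i=V_i\cup(Q\cap B_{3-i})$, so $E(U_i)$ is $M_i$ with a ball attached along $D$. Hence there is an orientation-preserving homeomorphism $h_i\colon M_i\to E(U_i)$ that fixes $m_i$ pointwise and takes $D$ to a disk in $F_i$.

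Let $c^*$ be another curve with the same triple, and mark the corresponding objects with a star. Since $F_i$ is connected, we can arrange that $h_i(D)=h_i^*(D^*)$. The two maps
\[
(h_i^*)^{-1}h_i\colon (M_i,D)\to(M_i^*,D^*),\qquad i=1,2,
\]
preserve orientation, so after an isotopy they agree on $D$. Their union fixes $m$ and takes $c$ to $c^*$.
\end{proof}

Let $X(m)$ be the simplicial complex whose vertices are the isotopy classes of reducing curves for $m$, and whose simplices are the sets of pairwise disjoint classes. The next proof is the usual surgery argument of McCullough \cite{McC91} and Cho \cite{Cho08}. We carry it out in a covering space, in the spirit of Maskit \cite{Mas65}, so that only curves have to be put in good position.

\begin{lemma}\label{lem:contractible}
If $X(m)$ is non-empty, then it is contractible.
\end{lemma}

\begin{proof}
Give $\partial M$ a hyperbolic metric and represent all curves by geodesics. Fix a vertex $a$. For a finite set $Y$ of vertices, we show that the full subcomplex on $Y$ is null-homotopic in $X(m)$. We use induction on $\sum_{c\in Y}i(a,c)$, where $i$ denotes the geometric intersection number. If the sum is zero, the subcomplex lies in the star of $a$.

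Suppose that the sum is positive. In the universal cover $\widetilde M$, each lift of a vertex is a closed curve bounding a disk, and this disk separates $\widetilde M$. So a lift $\tilde a$ of $a$ crosses each lift of a member of $Y$ an even number of times. Among the subarcs of $\tilde a$ joining two crossings with one such lift, choose an arc $\tilde\alpha$ that is minimal under inclusion. Say that its ends lie on a lift $\tilde c$ of $c\in Y$.

By minimality, the interior of $\tilde\alpha$ misses $\tilde c$, so $\tilde\alpha$ lies on one side of $\tilde c$. Any lift of a member of $Y$ that is disjoint from $\tilde c$ has both ends of $\tilde\alpha$ on the same side. It therefore crosses $\tilde\alpha$ an even number of times, and by minimality not at all. Thus $\tilde\alpha$ projects to an arc $\alpha\subset a$ that meets $c$ only at its ends, from the same side, and misses every member of $Y$ disjoint from $c$.

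Let $c_1$ be a boundary component of the pair of pants $N(c\cup\alpha)$ that runs along $\alpha$. It is essential, since geodesics form no bigon. It lifts to a closed curve in $\widetilde M$, so it bounds a disk in $M$ by Dehn's lemma. It misses $m$, because the crossing geodesics $a$ and $c$ both do. Hence $c_1$ is a vertex of $X(m)$. It is disjoint from $c$ and from every neighbor of $c$ in $Y$, and $i(a,c_1)\leqslant i(a,c)-2$. Moving $c$ to $c_1$ therefore homotopes our subcomplex into the full subcomplex on a set with a smaller sum.
\end{proof}

\subsection{Finite presentation}

\begin{proposition}\label{prop:main}
For every handlebody-knot $V$ of genus $g\geqslant1$ and every meridian system $m$ of $V$, the group $G(E(V),m)$ is finitely presented.
\end{proposition}

\begin{proof}
Put $M=E(V)$, and assume the result for genera less than $g$.

Suppose first that some component $c$ of $m$ is reducing. By Lemma~\ref{lem:stab}, we may discard the other components parallel to $c$. Then $G(M,m)$ is finitely presented by \eqref{eq:split}, the induction hypothesis and Lemma~\ref{lem:cut}.

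Now let $m$ be arbitrary. If $X(m)$ is empty, as it is when $g=1$, we apply Corollary~\ref{cor:base}. Otherwise $G(M,m)$ acts on the contractible complex $X(m)$. Realize a simplex $\sigma$ by a multicurve disjoint from $m$. Then $m\cup\sigma$ is a meridian system with a reducing component, so $G(M,m\cup\sigma)$ is finitely presented by the first case. This group has finite index in the stabilizer of $\sigma$, by Lemma~\ref{lem:stab}. Thus all simplex stabilizers are finitely presented.

By Lemma~\ref{lem:orbits}, there are finitely many orbits of vertices. The same lemma, applied to $m\cup\sigma$, shows that the stabilizer of $\sigma$ has finitely many orbits of vertices in the link of $\sigma$. Hence there are finitely many orbits of simplices in each dimension, and Theorem~\ref{thm:brown} completes the proof.
\end{proof}

\begin{theorem}[Koda \cite{Kod15}]\label{thm:graph}
The symmetry group $\MCG(S^3,\Gamma)$ of any spatial graph $\Gamma$ is finitely presented.
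\end{theorem}

\begin{proof}
The case of a single point is clear. Otherwise, take one meridian of each edge to obtain a meridian system $m$ of $N(\Gamma)$. An automorphism of $E(\Gamma)$ preserving $m$ extends to $(S^3,\Gamma)$ by coning, first over the meridian disks and then over the balls around the vertices. By the uniqueness of regular neighborhoods and the Alexander trick, this identifies $G(E(\Gamma),m)$ with the group of classes in $\MCG_+(S^3,\Gamma)$ that preserve every oriented edge. This subgroup has finite index, so Proposition~\ref{prop:main} applies.

If $\Gamma$ is a circle, we first mark a point to serve as its vertex. Forgetting the point amounts to dividing by the cyclic normal subgroup generated by sliding it around $\Gamma$, so the conclusion is unchanged.
\end{proof}

\section{Symmetry groups of reducible handlebody-knots of genus two}\label{sec:hk}

Let $V$ be a reducible handlebody-knot of genus two, and put $M=E(V)$. A reducing sphere meets $\partial V$ in a curve $c$. It splits $V$ into solid tori $V_1,V_2$ with cores $K_1,K_2$, and it splits $M$ into pieces $M_i\cong E(K_i)$. Let $\mu_i$ be a meridian of $V_i$ disjoint from $c$.

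An automorphism of $V$ fixing $\partial V$ is isotopic to the identity relative to $\partial V$. So we may regard $\MCG_+(S^3,V)$ as the subgroup of $\MCG_+(M)$ formed by the classes that extend over $V$. By Lemma~\ref{lem:stab}, each $G(M,m)$ is also a subgroup of $\MCG_+(M)$. We compare these subgroups using the following well-known property of a single 1-handle.

\begin{lemma}\label{lem:unique}
Let $W$ be a compact orientable $3$-manifold, $F\subset\partial W$ a connected surface, and $D$ a compressing disk for $F$. Suppose that the surface $F'$ obtained by compressing $F$ along $D$ is incompressible in $W$ cut along $D$. Let $\gamma$ be the boundary of any compressing disk for $F$. Then either $\gamma$ is isotopic to $\partial D$, or $\gamma$ separates $F$ and $\partial D$ does not.
\end{lemma}

\begin{proof}
Let $D_+,D_-\subset F'$ be the two copies of $D$. Put $\gamma$ in minimal position with $\partial D$, and choose a disk bounded by $\gamma$ that meets $D$ only in arcs.

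If there is an arc of intersection, an outermost one gives a subarc of $\gamma$ with both ends on, say, $\partial D_+$. Since $F'$ is incompressible, this subarc and an arc of $\partial D_+$ bound a disk $\Delta\subset F'\setminus\Int D_+$. There are no bigons, so $\Delta$ contains $D_-$. For the same reason, an arc of $\gamma$ leaving $\partial D_-$ cannot return to it inside the annulus $\Delta\setminus\Int D_-$, and must end on $\partial D_+$. Then $\gamma$ meets $\partial D_+$ more often than $\partial D_-$, which is impossible.

So the two disks are disjoint, and $\gamma$ bounds a disk in $F'$. This disk contains one or both of $D_\pm$, which gives the two alternatives.
\end{proof}

\subsection{The case of two non-trivial knots}

\begin{proposition}\label{prop:two}
If $K_1$ and $K_2$ are non-trivial, then $\MCG_+(S^3,V)$ is finitely presented.
\end{proposition}

\begin{proof}
Both $M_i$ have incompressible boundary. By Lemma~\ref{lem:unique}, $c$ is up to isotopy the only curve bounding a disk in $M$. The curves $\mu_1,\mu_2$ are the only non-separating curves disjoint from $c$ that bound disks in $V$. Hence $\MCG_+(S^3,V)$ permutes the classes of the components of the meridian system $m=\mu_1\cup c\cup\mu_2$. Conversely, every element of $G(M,m)$ extends over $V$. So $G(M,m)$ has finite index in $\MCG_+(S^3,V)$, and Proposition~\ref{prop:main} applies.
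\end{proof}

\subsection{The case of one non-trivial knot}

\begin{proposition}\label{prop:one}
If $K_1$ is non-trivial and $K_2$ is trivial, then $\MCG_+(S^3,V)$ is finitely presented.
\end{proposition}

\begin{proof}
Now $M_2$ is a solid torus. It has a meridian disk $D$ whose boundary $\lambda$ is a longitude of $V_2$ disjoint from $c$. Cutting $M$ along $D$ gives a copy of $E(K_1)$ with meridian $\mu_1$. By Lemma~\ref{lem:cut} and Proposition~\ref{prop:main}, the group
\[
G=G(M,\mu_1\cup\lambda)
\]
is finitely presented.

By Lemma~\ref{lem:unique}, $\lambda$ is up to isotopy the only non-separating curve bounding a disk in $M$. Next apply that lemma to $W=V$, the surface $F=\partial V\setminus\Int N(\lambda)$ and the disk bounded by $\mu_1$. Cutting $V$ along this disk gives a solid torus $T$ in which $F'$ is a longitudinal annulus, so the hypothesis holds. Thus $\mu_1$ is the only non-separating curve of $F$ that bounds a disk in $V$. It follows that $\MCG_+(S^3,V)$ fixes the classes of $\lambda$ and $\mu_1$. Therefore $H=G\cap\MCG_+(S^3,V)$ has finite index in $\MCG_+(S^3,V)$.

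An element $f\in G$ extends over the disk bounded by $\mu_1$, and so acts on $H_1(\partial T)$. It fixes $[\lambda]$, and therefore sends $[\mu_2]$ to $[\mu_2]+n(f)[\lambda]$ for some integer $n(f)$. This defines a homomorphism $n\colon G\to\Z$, and $f$ extends over $V$ exactly when $n(f)=0$. Hence $H=\ker n$.

The twist $\tau$ about $D$ has $n(\tau)=\pm1$. It is central in $G$, since every element of $G$ has a representative fixing $N(D)$ pointwise. So $H\cong G/\langle\tau\rangle$, and $H$ is finitely presented.
\end{proof}

If both knots are trivial, then $M$ is a handlebody. In this case $\MCG_+(S^3,V)$ is the genus two Goeritz group, which is finitely presented by Akbas \cite{Akb08} and Cho \cite{Cho08}. Since $\MCG_+(S^3,V)$ has index at most two in $\MCG(S^3,V)$, the three cases together give the second theorem.

\begin{theorem}[Koda \cite{Kod15}]\label{thm:hk}
The symmetry group $\MCG(S^3,V)$ of any reducible handlebody-knot $V$ of genus two is finitely presented.
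\end{theorem}

\end{document}
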